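\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}_{\mathbf{i}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Cocommutative elements form a superintegrable system]{Cocommutative elements form a superintegrable system in quantum groups and quantum cluster tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

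\begin{abstract}
Let $G$ be $GL_n$ or a simply connected simple group, and let $q\in\CC^\times$ not be a root of unity. We determine the centralizer of the quantum trace, and of every other non-central cocommutative element, in the division ring of fractions of $\cO_q(G)$. It is the fixed ring of an explicit action of the Weyl group, and its codimension is the semisimple rank of $G$. This follows from a construction of quantum action-angle variables. The construction also works on the prime quotients of full support, and for the traces of monodromy in quantum cluster tori. It gives a quantum form of Reshetikhin's superintegrability theorem and diagonalizes these traces birationally in all Dynkin types.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DL1,DL2} M.~Domokos and T.~Lenagan showed that, for $q$ not a root of unity, the cocommutative elements of a quantized coordinate ring $\cO_q(G)$ form a copy of the ring of class functions on $G$. Sz.~M\'esz\'aros proved in \cite{M} that for $M_n$, $GL_n$ and $SL_n$ nothing else commutes with the trace $x_{11}+\dots+x_{nn}$. As a Hamiltonian in $n^2$ variables, the trace therefore has only $n$ independent polynomial integrals.

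The semiclassical limit suggests that the missing integrals have denominators. There the class functions generate Toda flows \cite{HKKR}, and the further integrals of such flows are rational \cite{DLNT}. Reshetikhin proved in \cite{R} that these flows are superintegrable: on a symplectic leaf, the Hamiltonians and all their integrals have complementary dimensions. The same elements occur as traces of monodromy in the quantized moduli spaces of Fock and Goncharov. Their modular functor conjecture \cite{FG2} predicts that such traces can be diagonalized, and that the centralizer is described by cutting the surface and taking Weyl group invariants. Schrader and Shapiro proved the algebraic form of this conjecture for $PGL_n$ in \cite{SS}.

In this paper we diagonalize the cocommutative elements and determine their centralizers, on the level of division rings, in every type. Let $G$ be $GL_n$ or a simply connected simple group, with weight lattice $X$, root lattice $Q$, simple roots $\alpha_1,\dots,\alpha_r$ and Weyl group $W$. Let $q\in\CC^\times$ not be a root of unity, and put $A=\cO_q(G)$. We write $t^\mu$ for the basis of the group algebra $\CC[X]$ and $L$ for its field of fractions. Restriction to the torus identifies the algebra $C$ of cocommutative elements with $\CC[X]^W$, and $\chi_p\in C$ denotes the element corresponding to $p$.

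Inverting the leading principal quantum minors gives an algebra with generators $t^\mu$, $e_i$, $f_i$, graded by $\deg t^\mu=0$ and $\deg e_i=\deg f_i=\alpha_i$. We call a prime ideal $P$ of $A$ \emph{nondegenerate} if all the $e_i$ and $f_i$ survive modulo $P$ (see Section~\ref{sec:cell}). The main example is $P=0$, and for $GL_n$ we consider only this one. Let $\cK_P$ be the division ring of fractions of $A/P$. Let $D\supseteq L$ be the division subring of quotients of two homogeneous elements of the same degree.

\begin{thm}\label{thm:cent}
Let $P$ be nondegenerate and let $\chi\in C$ be non-central in $A$. The centralizer $Z$ of $\chi$ in $\cK_P$ does not depend on $\chi$. The action of $W$ on $L$ extends to $D$, and taking the term of lowest degree is an isomorphism $Z\cong D^W$. In particular, $Z\otimes_{L^W}L\cong D$.
\end{thm}

Since $\cK_P$ is obtained from $D$ by adjoining $r$ skew variables, this is the quantum form of superintegrability. For quantum matrices, $n^2-n+1$ of the $n^2$ variables remain. For example, $(x_{21}x_{32}-qx_{22}x_{31})x_{31}^{-1}$ commutes with the trace when $n=3$.

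We derive Theorem~\ref{thm:cent} from a stronger statement, which supplies the angle variables as well. Call $\beta\in Q$ \emph{even} if its pairing with every coroot is even. The homogeneous elements of even degree generate a division subring $\cK_P^{\ev}$ of index at most $2^r$. Put $z_i=e_if_i$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. For each $i$, define rational functions $R_k$ ($k\in\ZZ$) by
\[
R_1(v)=q_iv^{-1}(1-v)(1-q_i^{-2}v),\qquad R_{k+k'}(v)=R_k(q_i^{-2k'}v)\,R_{k'}(v).
\]

\begin{thm}\label{thm:angle}
Let $P$ be nondegenerate. The action of $W$ on $L$ extends to an action on $\cK_P^{\ev}$ by algebra automorphisms such that
\begin{equation}\label{eq:refl}
s_i(b)=z_i^{-k}\,b\,t^{l\alpha_i}R_k(t^{\alpha_i})
\end{equation}
for every homogeneous fraction $b$ with $t^{\alpha_i}b=q_i^{2k}b\,t^{\alpha_i}$ and $z_ib=q_i^{2l}b\,z_i$, where $k,l\in\ZZ$. There is an isomorphism of division algebras
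\[
\theta:\cK_P^{\ev}\longrightarrow(\cK_P^{\ev})^W\qquad\text{with}\qquad\theta(\chi_p)=p\quad\text{for all }p\in\CC[X]^W.
\]
\end{thm}

The elements $b$ in \eqref{eq:refl} generate $\cK_P^{\ev}$, so the formula determines the action.

The method is not confined to quotients of $A$. A word $\mathbf i$ in the negative and positive simple roots, not necessarily reduced, defines a quantum torus $\cX$ and a homomorphism $C\to\cX$. An \emph{extension} of $\cX$ is a larger quantum torus that satisfies the integrality condition of an exchange matrix. These notions, and that of a \emph{full} word, are defined in Section~\ref{sec:words}.

\begin{thm}\label{thm:tori}
Let $G$ be simple, let $\mathbf i$ be a full word, and let $\cK$ be the division ring of fractions of any extension of $\cX$. Then Theorems~\ref{thm:cent} and~\ref{thm:angle} hold with $\cK$ in place of both $\cK_P$ and $\cK_P^{\ev}$. Here $D$ is generated by the monomials that commute with all $t^\mu$.
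\end{thm}

In the cluster charts of \cite{FG1,GS}, an annulus made of two triangles contributes the torus of a word that spells the longest element of $W$ twice. The rest of the surface gives an extension, and the $\chi_p$ are the traces of monodromy around the annulus. Thus Theorem~\ref{thm:tori} is a birational counterpart, for all $G$, of the gluing theorem of \cite{SS}. Our proofs do not use this interpretation. We do not prove the conjecture of \cite{FG2} itself, which concerns universally Laurent elements and unitary representations.

The shortest full word solves the multiplicative $q$-difference Noether problem for every Weyl group.

\begin{cor}\label{cor:noether}
Let $G$ be simple. Let $\cK$ be the division ring of fractions of the quantum torus generated by $t^\mu$ $(\mu\in X)$ and commuting $\zeta^\gamma$ $(\gamma\in Q)$, with $t^\mu\zeta^\gamma=q^{2(\mu,\gamma)}\zeta^\gamma t^\mu$. Let $W$ act by $w(\zeta^\gamma t^\mu)=\zeta^{w\gamma}t^{w\mu}$. Then $\cK^W\cong\cK$.
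\end{cor}

For $SL_2$ this is contained in the work of Fryer \cite{F}, and Futorny and Hartwig \cite{FH} solved a version for the classical Weyl groups. For this word the $\chi_p$ are $q$-Toda Hamiltonians \cite{E,S}, and $\theta$ is a form of their bispectrality, which Cherednik \cite{C} studied in all types. The approach of \cite{SS} reduces to the Toda case by mutations. We make no such reduction. To our knowledge, Theorems~\ref{thm:cent}--\ref{thm:tori} are new outside the Toda case and the type $A$ cluster charts treated in \cite{SS}, where the results of \cite{SS} are finer.

Several ingredients have predecessors. Weyl group actions given by symbolic powers of Chevalley generators, as in \eqref{eq:refl}, were introduced by Kuroki \cite{K}. Our residue argument is modelled on the proof of Weyl group invariance in Harish-Chandra's theorem and its generalization in \cite{KNV}. The use of bimodules of finite rank comes from the theory of Galois orders \cite{FO}. As in \cite{M}, we pass to leading terms and obtain the symmetry from rank one.

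Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:red} we construct a series $\Omega$ that conjugates $\chi_p$ to $p$, and reduce the theorems to a statement about the bimodule generated by $\Omega$. In Section~\ref{sec:rank1} we compute the dimension of this bimodule from the poles of $\Omega$ along one simple root. The proofs are completed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantized coordinate rings}

Fix a positive definite $W$-invariant form $X\times X\to\QQ$ for which the short roots have square length $2$. Write $\langle\mu,i\rangle=2(\mu,\alpha_i)/(\alpha_i,\alpha_i)$, and choose $\omega_i\in X$ with $\langle\omega_i,j\rangle=\delta_{ij}$. Let $Q_+=\sum_i\mathbb N\alpha_i$. We fix a logarithm of $q$. Then $q^a$ is defined for $a\in\QQ$, and $q^a\neq1$ for $a\ne0$.

Let $U$ be the quantized enveloping algebra with generators $E_i$, $F_i$, $K_\mu$ ($\mu\in X$), in the conventions of \cite{Ja}:
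\[
\Delta(E_i)=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_{-\alpha_i}+1\otimes F_i.
\]
Its finite dimensional modules with weights in $X$ are semisimple, and the simple ones $V(\mu)$ have the classical characters. The algebra $A\subset U^*$ is the direct sum of their coefficient spaces $A(\mu)$. It is a Noetherian domain \cite{BG}. An element $\chi\in A$ is cocommutative if $\chi(uu')=\chi(u'u)$ for all $u,u'\in U$. So the traces of the $V(\mu)$ form a basis of $C$, and $p\mapsto\chi_p$ is an algebra isomorphism \cite{DL2}.

A functional $x$ has \emph{left weight} $\mu$ and \emph{right weight} $\mu'$ if
\[
x(K_\eta uK_{\eta'})=q^{(\eta,\mu)+(\eta',\mu')}x(u).
\]
Its \emph{adjoint weight} is then $\mu'-\mu$. For $\eta\in X$, the formula $\kappa_\eta(x)(u)=x(uK_\eta)$ defines an automorphism of $U^*$ that preserves $A$.

\subsection{The big cell}\label{sec:cell}

The following description is standard; compare \cite{DCL,J}. Let $B\subset U^*$ be spanned by the functionals
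\[
[\phi,\mu,\psi]:\ u^-K_\eta u^+\longmapsto\phi(u^-)\,q^{(\mu,\eta)}\psi(u^+)\qquad(u^\pm\in U^\pm).
\]
Here $\phi$ and $\psi$ are homogeneous elements of the graded duals of $U^-$ and $U^+$, of degrees $|\phi|,|\psi|\in Q_+$. The coproduct formulas give
\[
[\phi,\mu,\psi]\,[\phi',\mu',\psi']=q^{(\mu,|\psi'|)-(\mu',|\phi|)}[\phi\phi',\mu+\mu',\psi\psi'],
\]
with the quantum shuffle products on the right. Since the pairing of $U^-$ and $U^+$ is nondegenerate \cite[Chapters 6 and 8]{Ja}, the graded duals are generated by the functionals $F_i^*$ and $E_i^*$ dual to the generators. Put
\[
t^\mu=[\varepsilon,\mu,\varepsilon],\qquad e_i=[\varepsilon,0,E_i^*],\qquad f_i=[F_i^*,0,\varepsil{}].
\]
These elements generate the algebra $B$. The $e_i$ satisfy the quantum Serre relations, so do the $f_i$, and
\[
e_if_j=f_je_i,\qquad t^\mu e_i=q^{(\mu,\alpha_i)}e_it^\mu,\qquad t^\mu f_i=q^{(\mu,\alpha_i)}f_it^\mu.
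\]
The pairs of left and right weights of $t^\mu$, $e_i$, $f_i$ are $(\mu,\mu)$, $(0,-\alpha_i)$, $(-\alpha_i,0)$.

We have $A\subset B$. The coefficients of $V(\omega_i)$ between the weights $\omega_i$ and $\omega_i-\alpha_i$ are
\begin{equation}\label{eq:abcd}
a_i=t^{\omega_i},\quad b_i=e_it^{\omega_i},\quad c_i=t^{\omega_i}f_i,\quad d_i=t^{\omega_i-\alpha_i}+q_iz_it^{\omega_i}.
\end{equation}
It follows that $B$ is the Ore localization of $A$ at the $t^\lambda$ with $\lambda$ dominant.

The algebra $B$ is graded by $|\phi|+|\psi|\in Q_+$. We have $B_0=\CC[X]$ and
\begin{equation}\label{eq:shift}
gb=b\,g^\beta\quad(g\in\CC[X],\ b\in B_\beta),\qquad\text{where }(t^\mu)^\beta=q^{(\mu,\beta)}t^\mu.
\end{equation}
Hence every ideal of $B$ is graded. The degree and the adjoint weight of a monomial agree modulo $2Q$. Let $B^\circ$ be the subalgebra of adjoint weight zero. It contains $\CC[X]$, the $z_i$ and $C$. The component of degree zero of $\chi_p$ is $p$.

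Every prime ideal $P$ of $A$ is completely prime \cite{J,BG}. By definition, $P$ is nondegenerate if it contains none of the $b_i$, $c_i$. Then $a_i\notin P$ as well, since $[a_i,d_i]=(q_i-q_i^{-1})b_ic_i$. So $B/PB$ is a graded domain with division ring $\cK_P$.

Moreover, $PB\cap\CC[X]=0$. Indeed, we may assume that $G$ is simple. By \eqref{eq:shift} with $b=e_i$, this ideal is stable under the maps $g\mapsto g^{\alpha_i}$. It is therefore spanned by some of the $t^\mu$, and these are units.

\subsection{Quantum tori of words}\label{sec:words}

Here $G$ is simple. A \emph{word} $\mathbf i$ is a sequence $i_1,\dots,i_m$ of indices, of which the first $m'$ are declared negative and the others positive. It is \emph{full} if every index occurs with both signs.

Let $U_k\subset U$ be the Hopf subalgebra generated by the $K_\mu$ together with $F_{i_k}$ (if $k\le m'$) or $E_{i_k}$ (if $k>m'$). The restriction $B^{(k)}$ of $B$ to $U_k$ has the basis $y_k^nt^\mu$, where $y_k$ is the restriction of $f_{i_k}$ or $e_{i_k}$. A monomial $y_k^nt^\mu$ with $n\in\ZZ$ is determined by its left and right weights. These may be any two weights that differ by a multiple of $\alpha_{i_k}$.

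A \emph{closed path} is a sequence $\boldsymbol\mu=(\mu_0,\dots,\mu_m)$ in $X$ with $\mu_m=\mu_0$ and $\mu_k-\mu_{k-1}\in\ZZ\alpha_{i_k}$. Let $[\boldsymbol\mu]\in\bigotimes_kB^{(k)}[y_k^{-1}]$ be the monomial whose $k$-th factor has the weights $\mu_{k-1}$ and $\mu_k$. These monomials span the quantum torus $\cX$.

The formula $\iota(x)(u_1\otimes\dots\otimes u_m)=x(u_1\cdots u_m)$ defines an algebra homomorphism on $U^*$. It sends $t^\mu$ to $t^\mu\otimes\dots\otimes t^\mu$, and
\begin{align*}
\iota(e_i)&=\sum_{k>m',\ i_k=i}1\otimes\dots\otimes1\otimes y_k\otimes t^{-\alpha_i}\otimes\dots\otimes t^{-\alpha_i},\\
\iota(f_i)&=\sum_{k\le m',\ i_k=i}t^{-\alpha_i}\otimes\dots\otimes t^{-\alpha_i}\otimes y_k\otimes1\otimes\dots\otimes1.
\end{align*}
So it restricts to $\iota:B^\circ\to\cX$, and $\iota(z_i)\neq0$ if the word is full. In Theorem~\ref{thm:tori}, the symbols $t^\mu$, $z_i$, $\chi_p$ stand for their images under $\iota$.

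Let $\varphi_{k,\lambda}$ be the automorphism of $\cX$ that applies $\kappa_{-2\lambda}$ to the $k$-th factor. It multiplies $[\boldsymbol\nu]$ by $q^{-2(\lambda,\nu_k)}$. Let $\Phi$ be the group generated by all $\varphi_{k,\lambda}$ with $\lambda\in X$. An \emph{extension} of $\cX$ is a quantum torus $\cT$ that contains $\cX$ as a subtorus, and whose monomials act on $\cX$ by conjugation as elements of $\Phi$.

In the language of \cite{FG1}, a cluster variable of index $i$ is a path equal to $\alpha_i$ between two cyclically consecutive letters $i$, and to $0$ elsewhere. The condition says that conjugation multiplies it by an integer power of $q_i^2$.

The torus $\cX$ is an extension of itself. Indeed, conjugation by $[\boldsymbol\mu]$ multiplies $[\boldsymbol\nu]$ by $q$ to the power
\[
\sum_k\pm\big((\mu_k,\nu_{k-1})-(\mu_{k-1},\nu_k)\big).
\]
Modulo expressions $2(\lambda,\nu_k)$, this equals $\sum_k(\mu_k-\mu_{k-1},\nu_k-\nu_{k-1})$. Finally, $(\alpha_{i_k},\nu_k-\nu_{k-1})=2(\omega_{i_k},\nu_k-\nu_{k-1})$.

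\subsection{Graded division rings and series}

Put $\Gamma=X\cap\QQ Q$. Order it by height, and lexicographically within a given height. Let $\cG=\bigoplus_{\beta\in\Gamma}\cG_\beta$ be a graded algebra whose nonzero homogeneous elements are invertible. It is an iterated skew Laurent extension of the division ring $\cG_0$, so it is a Noetherian domain. Its division ring of fractions $\cK$ embeds in the Malcev--Neumann division ring $\widehat\cG$ of series $\sum_\beta b_\beta$ ($b_\beta\in\cG_\beta$) with well-ordered support. In particular, every nonzero element of $\cK$ has a term of lowest degree.

Inverting the nonzero homogeneous elements of a $\Gamma$-graded Ore domain gives such an algebra $\cG$, its \emph{graded ring of fractions}.

\section{Reduction of the statements}\label{sec:red}

Let $\cG$ and $\cK$ be as above. We call a homomorphism $\iota:B^\circ\to\cG$ \emph{admissible} if it is injective on $\CC[X]$, if $\iota(z_i)\neq0$ for all $i$, and if
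\[
\iota(t^\mu)\,b=q^{(\mu,\beta)}\,b\,\iota(t^\mu)\qquad(b\in\cG_\beta).
\]
Such a map preserves degrees and embeds $L$ in the center of $\cG_0$. We usually omit it from the notation. We need two cases.
\begin{itemize}
\item[(a)] $\cG$ is the even part of the graded ring of fractions of $B/PB$, and $\iota$ is the quotient map. Then $\cK=\cK_P^{\ev}$.
\item[(b)] $\cG$ is the graded ring of fractions of an extension $\cT$ of $\cX$, with $\iota$ as in Section~\ref{sec:words}. A monomial acting as $\prod_k\varphi_{k,\lambda_k}$ has degree $2\sum_k\lambda_k$.
\end{itemize}
In both cases $\cG_0=D$.

If $\chi_p$ is not central in $A$, then $p$ involves a weight that is not fixed by $W$. As $W$ acts irreducibly on $\QQ Q$, the elements $p^\beta$ ($\beta\in\Gamma$) are pairwise distinct. Consequently,
\begin{equation}\label{eq:degree}
y\in\widehat\cG\ \text{ and }\ py=y\,p^\beta\quad\Longrightarrow\quad y\in\cG_\beta.
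\end{equation}
This applies to $p_0=\sum_\alpha t^\alpha$, the sum over all roots. We write $\CC(Q)$ for the field of fractions of $\CC[Q]$.

\begin{lem}\label{lem:omega}
There is a series $\Omega=\sum_{\beta\in Q_+}\Omega_\beta$ with $\Omega_0=1$ and $\Omega_\beta\in B^\circ_\beta\,\CC(Q)$ such that $\chi_p\Omega=\Omega p$ for all $p\in\CC[X]^W$.
\end{lem}

\begin{proof}
We work over the graded ring of fractions of $B$. In degree $\beta$ the equation reads
\begin{equation}\label{eq:rec}
\Omega_\beta\,(p-p^\beta)=\sum_{\gamma\neq0}(\chi_p)_\gamma\,\Omega_{\beta-\gamma}.
\end{equation}
For $p=p_0$ this defines $\Omega$ recursively. For any $p$, the series $\Omega^{-1}\chi_p\Omega$ then commutes with $p_0$. By \eqref{eq:degree} it equals its component of degree zero, which is $p$.
\end{proof}

An admissible homomorphism carries $\Omega$ to an element of $\widehat\cG$, which we denote in the same way. Put
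\[
\theta(x)=\Omega^{-1}x\,\Omega,\qquad M=\cK\,\Omega L\subset\widehat\cG,
\]
where $M$ is the $(\cK,L)$-bimodule generated by $\Omega$.

\begin{prop}\label{prop:red}
Assume that $M$ has left dimension $|W|$ over $\cK$ and that $M=\Omega\cK$. Then the action of $W$ on $L$ extends to an action on $\cK$ by automorphisms with $w(\cG_\beta)=\cG_{w\beta}$, and $\theta(\cK)=\cK^W$. If $\chi_p$ is non-central in $A$, then $\theta$ maps its centralizer in $\cK$ onto $\cG_0^W$, by taking the term of lowest degree.
\end{prop}

\begin{proof}
Multiplying by $\Omega^{-1}$, we see that $\cK=\theta(\cK)L$ has left dimension $|W|$ over $\theta(\cK)$. Since $L^W\subseteq\theta(\cK)$, multiplication is a bijection $\theta(\cK)\otimes_{L^W}L\to\cK$. Let $W$ act through the second factor. This action is left $\theta(\cK)$-linear and right $L$-semilinear, and its fixed space is $\theta(\cK)$.

We check that it is multiplicative. Let $b\in\cG_\beta$. Applying $w$ to $p_0b=b\,p_0^\beta$ gives $p_0\,w(b)=w(b)\,p_0^{w\beta}$. So $w(b)\in\cG_{w\beta}$ by \eqref{eq:degree}. Hence for $g\in L$,
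\[
w(gb)=w(b)\,w(g^\beta)=w(b)\,w(g)^{w\beta}=w(g)\,w(b).
\]
By left linearity, $w(ab)=w(a)w(b)$ for all $a\in\cK$ and $b\in\cG$. If $c=b'b^{-1}$ with $b,b'\in\cG$, then $w(ac)w(b)=w(a)w(b')=w(a)w(c)w(b)$. So $w$ is an automorphism.

By \eqref{eq:degree}, an element $x$ commutes with $\chi_p$ if and only if $\theta(x)\in\cG_0$. Finally, $x$ and $\theta(x)$ have the same term of lowest degree.
\end{proof}

\section{Case of a single simple root}\label{sec:rank1}

In this section we verify the first assumption of Proposition~\ref{prop:red} for every admissible homomorphism. Fix $i$, and write $\alpha=\alpha_i$, $\omega=\omega_i$ and $z=z_i$. For $n\in\ZZ$ put
\[
\ell_n=1-q_i^{-2n}t^{-\alpha}.
\]
This is a prime element of $\CC[Q]$. Let $\cO_n\subset\CC(Q)$ be its local ring.

\begin{lem}\label{lem:rank1}
For $n\ge1$ we have $\Omega_{2n\alpha}=z^nh_n$, where
\[
h_n=\prod_{j=1}^n\frac{q_i^{2j-1}}{(1-q_i^{2j})\,\ell_j}.
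\]
The residue class of $h_n\ell_n$ in $\cO_n/(\ell_n)$ is a number $\rho_n\in\CC^\times$. We have $\rho_{n-k}/\rho_n=R_k(q_i^{2n})$ whenever $n\ge1$ and $n-k\ge1$.
\end{lem}

\begin{proof}
Restrict all functionals to the Hopf subalgebra generated by $E_i$, $F_i$ and the $K_\mu$. This is injective in the degrees $\mathbb N\alpha$ and kills all other degrees. It turns $\Omega$ into a series $\Omega'=\sum_nz^nh_n$ with $h_n\in L$ and $h_0=1$.

The element $a_i+d_i$ of \eqref{eq:abcd} restricts to the trace of a two-dimensional module. So it commutes with the restriction of $\chi_{p_0}$, which is also a combination of traces. As in Lemma~\ref{lem:omega}, we get
\[
(t^\omega+t^{\omega-\alpha}+q_izt^\omega)\,\Omega'=\Omega'\,(t^\omega+t^{\omega-\alpha}).
\]
The coefficient of $z^n$ gives $(1-q_i^{2n})\,\ell_nh_n=q_i^{2n-1}h_{n-1}$. Therefore
\[
\rho_n=q_i^{n^2}\prod_{j=1}^n(1-q_i^{2j})^{-1}\prod_{j=1}^{n-1}(1-q_i^{2j})^{-1}.
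\]
Thus $\rho_{n-1}/\rho_n=R_1(q_i^{2n})$, and the general formula follows from the definition of $R_k$.
\end{proof}

\begin{lem}\label{lem:separate}
Let $n\in\ZZ$ and $\beta\in Q$. Then $\ell_n$ divides $p-p^\beta$ for all $p\in\CC[Q]^W$ if and only if $\beta\in\{0,2n\alpha\}$.
\end{lem}

\begin{proof}
In the torus $\operatorname{Hom}(Q,\CC^\times)$, the zero set $H$ of $\ell_n$ is a coset of the subtorus $\ker\alpha$. Let $q^\beta$ be the point $\mu\mapsto q^{(\mu,\beta)}$. Then $s_i(t)=q^{2n\alpha}t$ for $t\in H$, which proves one implication.

Conversely, divisibility means that $q^\beta t\in Wt$ for every $t\in H$. As $H$ is irreducible, a single $w$ satisfies $q^\beta t=w(t)$ on $H$. This $w$ fixes $\ker\alpha$ pointwise, so $w\in\{1,s_i\}$. Hence $q^\beta\in\{1,q^{2n\alpha}\}$, and the claim follows since $q$ is not a root of unity.
\end{proof}

Now fix an admissible homomorphism to $\cG$, and let $\Ad z$ denote conjugation by $z$. Let $\cS\subseteq\cG$ be spanned by the homogeneous eigenvectors of $\Ad z$ with eigenvalues in $q_i^\ZZ$. It is a $(\Gamma\times\ZZ)$-graded algebra whose nonzero homogeneous elements are invertible, so it is a Noetherian domain.

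The algebra $\cS$ contains the image of $B^\circ$. Indeed, for $j\ne i$ and $a=\langle\alpha_j,i\rangle$, the Serre relations say that
\begin{equation}\label{eq:serre}
\prod_{l=0}^{-a}\big(\Ad z-q_i^{a+2l}\big)
\end{equation}
kills $e_j$ and $f_j$. The other generators of $B$ are eigenvectors. So each element of $B^\circ$ is killed by a product of distinct operators $\Ad z-q_i^c$. After clearing powers of $z$ this is an identity in $B^\circ$, and it passes to $\cG$.

We call a series \emph{regular at} $n$ if its components lie in $\cS\cO_n$. We write $y\equiv_ny'$ if the components of $y-y'$ lie in $\cS\cO_n\ell_n$. Both notions are preserved by left multiplication by $\cS$ and by right multiplication by $\cO_n$. We use two further facts.
\begin{itemize}
\item[(i)] Let $b\in\cS$ be homogeneous with $t^\alpha b=q_i^{2k}bt^\alpha$. Then $\ell_{n-k}b=b\ell_n$ and $\cO_{n-k}b=b\cO_n$. So right multiplication by $b$ turns regularity and congruence at $n-k$ into the same at $n$.
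\item[(ii)] If $y\equiv_n0$ for infinitely many $n$, then $y=0$.
\end{itemize}
To prove (ii), let $\cO\subset\cS$ be obtained from $\CC[Q]$ by inverting the nonzero eigenvectors of $\Ad z$. No $\ell_n$ divides an eigenvector, so $\cO\subset\cO_n$ for all $n$. In the grading by $\Ad z$, the ring $\cO$ is a graded field, so $\cS$ is a free right $\cO$-module. The coordinates of a component of $y$ in a basis of this module are rational functions that vanish along infinitely many of the hypersurfaces $\ell_n=0$. Hence they are zero.

\begin{lem}\label{lem:residue}
For $n\ge1$, the series $\Omega$ is regular at $-n$, and $\Omega\ell_n\equiv_n\rho_n\Omega z^n$.
\end{lem}

\begin{proof}
Since $-2n\alpha\notin Q_+$, the first claim follows from \eqref{eq:rec} and Lemma~\ref{lem:separate} by induction on the height. By (i), the series $\Omega z^n$ is then regular at $n$.

Put $\Psi=\Omega\ell_n-\rho_n\Omega z^n$. For $p\in\CC[Q]^W$ we have
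\[
\chi_p\Psi-\Psi p=\rho_n\Omega z^n(p-p^{2n\alpha})\equiv_n0.
\]
That is, $\Psi_\beta(p-p^\beta)\equiv_n\sum_{\gamma\ne0}(\chi_p)_\gamma\Psi_{\beta-\gamma}$. We prove $\Psi_\beta\equiv_n0$ by induction on the height of $\beta$. This is clear for $\beta=0$, and it is Lemma~\ref{lem:rank1} for $\beta=2n\alpha$. For any other $\beta$, Lemma~\ref{lem:separate} gives a $p$ for which $p-p^\beta$ is a unit of $\cO_n$.
\end{proof}

For a homogeneous $b\in\cG$ with $t^\alpha b=q_i^{2k}bt^\alpha$ and $zb=q_i^{2l}bz$, where $k,l\in\ZZ$, put
\[
b^*=z^{-k}\,b\,t^{l\alpha}R_k(t^\alpha).
\]
For instance, $(t^\mu)^*=t^{s_i\mu}$.

\begin{prop}\label{prop:reflect}
Let $b_1,\dots,b_N$ be elements of this kind, and let $x_1,\dots,x_N\in\cK$. If $\sum_jx_j\Omega b_j=0$, then $\sum_jx_j\Omega b_j^*=0$.
\end{prop}

\begin{proof}
First we reduce to $x_j\in\cS$. After clearing denominators on the left, we have $x_j\in\cG$. Let $\cG'\subseteq\cG$ be the $\Gamma$-graded ring of fractions of $\cS$. It contains the components of each $\Omega b_j$. Choose a homogeneous basis $(v_s)$ of the right $\cG'$-module $\cG$, and write $x_j=\sum_sv_sx_{sj}$. Comparing components gives $\sum_jx_{sj}\Omega b_j=0$ for each $s$. It is enough to treat these relations, and in each of them we can clear denominators once more.

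So let $x_j\in\cS$, let $k_j,l_j$ be the integers attached to $b_j$, and let $n$ be large. Multiply the relation on the right by $\ell_n$. By (i) and Lemma~\ref{lem:residue},
\[
0=\sum_jx_j\Omega\,\ell_{n-k_j}b_j\equiv_n\sum_j\rho_{n-k_j}\,x_j\Omega z^{n-k_j}b_j.
\]
Now multiply on the right by $\rho_n^{-1}z^{-n}$. By (i) and Lemma~\ref{lem:rank1},
\[
0\equiv_{-n}\sum_jx_j\Omega z^{-k_j}b_j\;q_i^{2nl_j}R_{k_j}(q_i^{2n}).
\]
Each $\Omega z^{-k_j}b_j$ is regular at $-n$, and $t^\alpha$ is congruent to $q_i^{2n}$ modulo $\ell_{-n}$. Hence $\sum_jx_j\Omega b_j^*\equiv_{-n}0$ for all large $n$, and (ii) applies.
\end{proof}

\begin{cor}\label{cor:dim}
For every admissible homomorphism, $M$ has left dimension $|W|$ over $\cK$.
\end{cor}

\begin{proof}
Let $g_1,\dots,g_{|W|}\in\CC[X]$ be a basis of $L$ over $L^W$. The elements $\Omega g_j$ span $M$ by Lemma~\ref{lem:omega}. Suppose that $\sum_jx_j\Omega g_j=0$. Applying Proposition~\ref{prop:reflect} repeatedly, for the various $i$, we get $\sum_jx_j\Omega\,w(g_j)=0$ for all $w\in W$. The matrix $(w(g_j))$ is invertible over $L$, so every $x_j$ is zero.
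\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to prove that $M=\Omega\cK$. The key is that multiplying by $C$ on both sides produces a module of finite rank, provided that one side is twisted.

\begin{lem}\label{lem:finite}
Let $x\in A$ have even adjoint weight $\nu$. If all the $\langle\lambda,i\rangle$ are large enough, there are $g_0,\dots,g_N\in\CC[X]^W$, not all zero, such that
\begin{equation}\label{eq:finite}
\sum_j\kappa_{-2\lambda}(\chi_{p_0})^j\;x\;\chi_{g_j}=0.
\end{equation}
For $x=1$ this holds for every dominant $\lambda$.
\end{lem}

\begin{proof}
Let $U$ act on $A$ by
\[
(u\cdot x)(y)=\sum x\big(S(u_{(2)})\,y\,u_{(1)}\big).
\]
Then $A(\mu)$ is a submodule with the character of $V(\mu)\otimes V(\mu)^*$. For $\chi\in C$ we have
\[
\big(u\cdot(x\chi)\big)(y)=\sum x\big(S(u_{(4)})y_{(1)}u_{(1)}\big)\,\chi\big(y_{(2)}u_{(2)}S(u_{(3)})\big)=\big((u\cdot x)\chi\big)(y).
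\]
Put $m_i=\langle\lambda,i\rangle-\frac12\langle\nu,i\rangle$, assume that $m_i\ge0$, and let
\[
Y=\{x'\in A\text{ of adjoint weight }\nu\ \mid\ E_i^{m_i+1}\cdot x'=0\text{ for all }i\}.
\]
This is a right $C$-module, and it contains $x$ for the stated $\lambda$.

We show that $\kappa_{-2\lambda}(C)\,Y\subseteq Y$. Fix $i$ and define commuting operators
\[
(\partial_sx')(y)=x'(yE_i)-q_i^s\,x'(E_iy).
\]
On the elements of adjoint weight $\nu$, the generator $E_i$ acts as $\partial_{\langle\nu,i\rangle}$. So $E_i^{m_i+1}$ acts on them as
\begin{equation}\label{eq:product}
\partial_{\langle\nu,i\rangle}\,\partial_{\langle\nu,i\rangle+2}\cdots\partial_{2\langle\lambda,i\rangle}.
\end{equation}
For $\chi\in C$ we have $\chi(E_iyK_\eta)=q_i^{\langle\eta,i\rangle}\chi(yE_iK_\eta)$. Together with the formula for $\Delta(E_i)$, this gives
\[
\partial_{-\langle\eta,i\rangle}\big(\kappa_\eta(\chi)\,x'\big)=\kappa_{\eta+\alpha_i}(\chi)\,\partial_{-\langle\eta,i\rangle}x'\qquad(x'\in A).
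\]
Apply this for $\eta=-2\lambda,\ -2\lambda+\alpha_i,\ \dots,\ -2\lambda+m_i\alpha_i$ in turn. It shows that \eqref{eq:product} kills $\kappa_{-2\lambda}(\chi)x'$ whenever it kills $x'$.

It now suffices to show that $Y$ has finite rank over $C$. Let $\xi=\sum_im_i\omega_i$. We use the Parthasarathy--Ranga Rao--Varadarajan formula. It states that in a finite dimensional module $V$, the vectors of weight $\nu$ killed by all $E_i^{m_i+1}$ form a space whose dimension is the multiplicity of $V(\xi+\nu)$ in $V(\xi)\otimes V$. (It follows from the presentation $V(\xi)^*\cong U^+/\sum_iU^+E_i^{m_i+1}$. We read $V(\xi+\nu)$ as zero if $\xi+\nu$ is not dominant.)

Hence $\dim(Y\cap A(\mu))$ is the multiplicity of $V(\mu)$ in $V(\xi+\nu)^*\otimes V(\xi)\otimes V(\mu)$. This is at most $c=\dim V(\xi)\dim V(\xi+\nu)$, independently of $\mu$.

The spaces $A_{\le n}=\bigoplus_{\|\mu\|\le n}A(\mu)$ form an algebra filtration, and $Y$ is the sum of the $Y\cap A(\mu)$. If $k$ elements of $Y\cap A_{\le n_0}$ are right independent over $C$, then
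\[
k\dim(C\cap A_{\le n})\le\dim(Y\cap A_{\le n+n_0})\le c\dim(C\cap A_{\le n+n_0}).
\]
Here $\dim(C\cap A_{\le n})$ counts the dominant weights in a ball of radius $n$. Letting $n\to\infty$, we get $k\le c$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cent}, \ref{thm:angle} and~\ref{thm:tori}]
Let $\iota:B^\circ\to\cG$ be as in case (a) or (b) of Section~\ref{sec:red}. We compare it with other admissible homomorphisms to $\cG$ that agree with it on each $t^\mu$ up to a scalar. All of them determine the same subfield $L\subset\cG_0$.

\textbf{Step 1:} Let $\iota_1,\iota_2$ be two such homomorphisms, with series $\Omega^{(1)},\Omega^{(2)}$ and bimodules $M_1,M_2$. Suppose that a nonzero homogeneous $x\in\cG$ satisfies
\begin{equation}\label{eq:link}
\sum_j\iota_2(\chi_{p_0})^j\;x\;\iota_1(\chi_{g_j})=0,
\end{equation}
where not all $g_j$ are zero. We claim that
\begin{equation}\label{eq:transport}
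x\,\Omega^{(1)}\cK=\Omega^{(2)}\cK\qquad\text{and}\qquad M_2\,x=M_1.
\end{equation}

Put $y=(\Omega^{(2)})^{-1}x\,\Omega^{(1)}$ and $h=\iota_2(p_0)\in L$. Then $\sum_jh^jy\,\iota_1(g_j)=0$. So for each $\beta$ with $y_\beta\ne0$, the element $h^\beta$ is a root of the nonzero polynomial with coefficients $\iota_1(g_j)$. The $h^\beta$ are pairwise distinct, so $y$ has only finitely many components. Thus $y\in\cG$, which proves the first equality.

For every $j\ge0$, the bimodule $M_1$ contains
\[
\iota_2(\chi_{p_0})^j\,x\,\Omega^{(1)}=\sum_\beta\Omega^{(2)}y_\beta\,(h^\beta)^j.
\]
Inverting a Vandermonde matrix over $L$, we get $\Omega^{(2)}y_\beta\in M_1$ for all $\beta$. The lowest component of $y$ is $x$, and $Lx=xL$. Hence $M_2x\subseteq M_1$. By Corollary~\ref{cor:dim}, this inclusion is an equality.

\textbf{Step 2:} Let $\cK'$ be the set of $x\in\cK$ with $\theta(x)\in\cK$ and $Mx\subseteq M$. It is a division subring, because $M$ has finite dimension. We show that $\cK'=\cK$.

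In case (a), let $\lambda$ be dominant, and take $\iota_1=\iota$ and $\iota_2=\iota\circ\kappa_{-2\lambda}$. By Lemma~\ref{lem:finite}, Step 1 applies to $x=1$. So $\Omega^{(2)}\cK=\Omega\cK$ and $M_2=M$.

Next, let $x\in A\setminus P$ be homogeneous of even degree and have an adjoint weight, which is then even. For large $\lambda$, Step 1 applies to the image of $x$, and \eqref{eq:transport} shows that it lies in $\cK'$. These elements generate $\cK$. Indeed, a homogeneous element of $\cG$ has the form $a^{-1}b=(a^2)^{-1}(ab)$ with $a,b$ homogeneous in $A/P$, and both $a^2$ and $ab$ have even degree.

In case (b), fix $k$ and consider the rotated homomorphism
\[
\iota^{[k]}(x)(u_1\otimes\dots\otimes u_m)=x(u_{k+1}\cdots u_m\,u_1\cdots u_k)\qquad(x\in A).
\]
For $\chi\in C$, cocommutativity gives
\[
\iota^{[k]}(\chi)=\iota(\chi),\qquad\iota^{[k]}\big(\kappa_{-2\lambda}(\chi)\big)=\varphi_{k,\lambda}\big(\iota(\chi)\big).
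\]
Take \eqref{eq:finite} for $x=1$ and a dominant $\lambda$. Apply $\iota^{[k]}$ to it, and then any $\varphi\in\Phi$. The result is \eqref{eq:link} for $x=1$, $\iota_1=\varphi\circ\iota$ and $\iota_2=\varphi\circ\varphi_{k,\lambda}\circ\iota$. The $\varphi_{k,\lambda}$ with $\lambda$ dominant generate $\Phi$. So by Step 1, all the homomorphisms $\varphi\circ\iota$ have the same $M$ and the same $\Omega\cK$.

Now let $x$ be a monomial of $\cT$ that acts on $\cX$ as $\varphi\in\Phi$. Then
\[
\varphi\big(\iota(\chi_{p_0})\big)\,x-x\,\iota(\chi_{p_0})=0.
\]
This is a relation \eqref{eq:link} with $\iota_1=\iota$ and $\iota_2=\varphi\circ\iota$, so $x\in\cK'$. The monomials generate $\cK$.

\textbf{Step 3:} By Step 2, we have $\cK\Omega\subseteq\Omega\cK$ and $\Omega\cK\subseteq M$. Hence $M=\Omega\cK$. By Corollary~\ref{cor:dim}, Proposition~\ref{prop:red} applies. It gives the action of $W$, the isomorphism $\theta$, and the centralizer of $\chi$ in $\cK$. The isomorphism $D^W\otimes_{L^W}L\cong D$ is Galois descent.

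To prove \eqref{eq:refl}, write $b=\sum_j\theta(x_j)\,t^{\mu_j}$ with $x_j\in\cK$. Then $\Omega b=\sum_jx_j\Omega t^{\mu_j}$. Proposition~\ref{prop:reflect} gives
\[
\Omega b^*=\sum_jx_j\Omega\,t^{s_i\mu_j}=\Omega\,s_i(b).
\]
In case (a), \eqref{eq:serre} shows that the eigenvalues of $\Ad z_i$ occurring in an element of $B$ of even degree are even powers of $q_i$. So the elements $b$ of \eqref{eq:refl} generate $\cK_P^{\ev}$. This proves Theorems~\ref{thm:angle} and~\ref{thm:tori}.

\textbf{Step 4:} For Theorem~\ref{thm:cent}, it remains to see that the centralizer of $\chi$ in $\cK_P$ lies in $\cK_P^{\ev}$. We use series over the whole graded ring of fractions of $B/PB$. If $x\in\cK_P$ commutes with $\chi$, then $x\in\Omega D\Omega^{-1}$ by \eqref{eq:degree}. So all components of $x$ have even degree.

For each class $\gamma$ of $Q$ modulo the even elements, choose a monomial $v_\gamma$ in the $e_i$ whose degree lies in $\gamma$, with $v_0=1$. Then $\sum_\gamma\cK_P^{\ev}v_\gamma$ is a domain of finite dimension over $\cK_P^{\ev}$. So it is a division ring, and it equals $\cK_P$. The series in the summand of $\gamma$ are supported on $\gamma$. Hence $x\in\cK_P^{\ev}$.
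\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noether}]
Take the word whose negative and positive parts are both $1,\dots,r$. By Section~\ref{sec:words}, for $i<j$ the images of the generators satisfy
\[
e_ie_j=q^{-(\alpha_i,\alpha_j)}e_je_i,\qquad f_if_j=q^{(\alpha_i,\alpha_j)}f_jf_i.
\]
So the $z_i$ are commuting monomials. Put $z^\gamma=\prod_iz_i^{n_i}$ for $\gamma=\sum_in_i\alpha_i$. Then $\cX$ has the basis $z^\gamma t^\mu$, and $t^\mu z^\gamma=q^{2(\mu,\gamma)}z^\gamma t^\mu$. By Theorem~\ref{thm:tori}, its division ring is isomorphic to the fixed ring of the action
\[
s_i(z^\gamma t^\mu)=z^{s_i\gamma}R_{\langle\gamma,i\rangle}(t^{\alpha_i})\,t^{s_i\mu}.
\]

A change of variables makes this action monomial. For each root length choose $a_\alpha\in\CC$ with $a_\alpha^2=-q_\alpha^{-1}$, where $q_\alpha=q^{(\alpha,\alpha)/2}$. Define
\[
u^\alpha_1(v)=\frac{a_\alpha}{1-v},\qquad u^\alpha_{k+k'}(v)=u^\alpha_k(q_\alpha^{2k'}v)\,u^\alpha_{k'}(v),\qquad
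\zeta^\gamma=z^\gamma\prod_{\alpha>0}u^\alpha_{\langle\gamma,\alpha^\vee\rangle}(t^\alpha).
\]
Then $\zeta^\gamma\zeta^{\gamma'}=\zeta^{\gamma+\gamma'}$. So $z^\gamma\mapsto\zeta^\gamma$ defines an automorphism of the division ring that fixes $L$.

The reflection $s_i$ permutes the positive roots other than $\alpha_i$. Hence the equation $s_i(\zeta^\gamma)=\zeta^{s_i\gamma}$ reduces to
\[
R_k(v)\,u^{\alpha_i}_k(v^{-1})=u^{\alpha_i}_{-k}(v).
\]
Both sides satisfy the recursion that defines $R_k$. For $k=1$ the identity says that $-q_ia_{\alpha_i}=a_{\alpha_i}^{-1}$, which holds by our choice.
\end{proof}

\begin{rem}
Theorem~\ref{thm:cent} explains the result of \cite{M}. Suppose that a nonzero $x\in\cO_q(GL_n)$ commutes with the trace. Its lowest term lies in $D^W$ and also in $B_0=\CC[X]$, so it is a symmetric Laurent polynomial $p$. Hence $x=\chi_p$. All other elements of the centralizer need denominators.
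\end{rem}

\end{document}
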